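\documentclass[12pt, reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\inv}{^{-1}}
\newcommand{\sbl}[1]{\langle#1\rangle}

\title{The Classification of Half-isomorphisms of Moufang Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20N05}
\keywords{Moufang loop, half-isomorphism, half-homomorphism}

\begin{document}

\begin{abstract}
We determine all half-isomorphisms between Moufang loops, and we construct every Moufang loop that admits one which is neither an isomorphism nor an anti-isomorphism. It follows that half-isomorphic Moufang loops are isomorphic. We also show that a half-homomorphism of a Moufang loop into any loop has a normal kernel, which solves a problem of Kinyon, Stuhl and Vojt\v{e}chovsk\'{y}.
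\end{abstract}

\maketitle

\section{Introduction}

A \emph{loop} is a set $Q$ with a multiplication that has a neutral element $1$ and whose translations $L_x:y\mapsto xy$ and $R_x:y\mapsto yx$ are all bijective. Juxtaposition binds more tightly than a dot, so $xy\cdot w$ means $(xy)w$. A loop is \emph{Moufang} if it satisfies
\begin{equation}\label{M1}
    xy\cdot wx = x(yw\cdot x)\,.
\end{equation}
Moufang's theorem says that in such a loop $\sbl{x,y,w}$ is a group as soon as $xy\cdot w=x\cdot yw$. Thus Moufang loops are \emph{diassociative}: every $\sbl{x,y}$ is a group. They also satisfy
\begin{equation}\label{M2}
    xyx\cdot w = x(y\cdot xw),\qquad w\cdot xyx=(wx\cdot y)x\,.
\end{equation}
The left, middle and right nuclei of a Moufang loop $Q$ coincide and form a normal subloop, the \emph{nucleus} $N(Q)$. The elements that commute with all of $Q$ form a subloop $C(Q)$, and the \emph{center} is $Z(Q)=N(Q)\cap C(Q)$. See \cite[Chapter VII]{Bruck} for these facts. We write $y^x=x\inv yx$ and $[x,y]=x\inv y\inv xy$.

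A mapping $\varphi:Q\to Q'$ of loops is a \emph{half-homomorphism} if $\varphi(xy)\in\{\varphi x\cdot\varphi y,\ \varphi y\cdot\varphi x\}$ for all $x$, $y\in Q$. It is a \emph{half-isomorphism} if it is also bijective, and a \emph{half-automorphism} if moreover $Q'=Q$. It is \emph{proper} unless it is a homomorphism or an anti-homomorphism.

\medskip

For groups, the matter was settled by Scott.

\begin{proposition}[\cite{Scott}, Theorem 2]\label{scott}
There is no proper half-homomorphism of a group into a group.
\end{proposition}

Gagola and Giuliani \cite{GG1} ruled out proper half-isomorphisms for Moufang loops of odd order, and Grishkov \emph{et al} \cite{GGRS} ruled out proper half-automorphisms for finite automorphic Moufang loops. Both results are contained in a theorem of Kinyon, Stuhl and Vojt\v{e}chovsk\'{y}.

\begin{proposition}[\cite{KSV}, Theorem 1.4]\label{ksv}
If $Q$ is a Moufang loop and every element of $Q/N(Q)$ is a square, then $Q$ has no proper half-isomorphism onto a Moufang loop.
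\end{proposition}

Gagola and Giuliani later showed that finite simple Moufang loops have no proper half-automorphisms; see the introduction of \cite{Anjos}. On the other hand, they found proper half-automorphisms of some Chein loops \cite{GG2}, and dos Anjos \cite{Anjos} described the half-automorphism groups of finite Chein loops. Recently de Barros, Grishkov, Pires and Rasskazova \cite{BGPR} described these groups for code loops and proved that half-isomorphic code loops are isomorphic.

We give the answer for all Moufang loops, finite or infinite. The statement requires a definition and a construction.

Let $A$ be a normal subloop of a Moufang loop $Q$ such that $Q/A$ is a Klein four-group. Call $x$, $y\in Q$ \emph{independent} (modulo $A$) if $xA$ and $yA$ generate $Q/A$. We say that $A$ is an \emph{axis} of $Q$ if $A\not\subseteq C(Q)$ and there is an involution $z\in Z(Q)$ such that $[x,y]=z$ for all independent $x$, $y$. In that case $z\in A$, and we define a permutation $\tau_A$ of order $2$ by
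\[
    \tau_A x = x\quad\text{if }x\in A,\qquad\qquad \tau_A x = xz\quad\text{if }x\notin A\,.
\]

For the construction, let $A$ be a commutative Moufang loop, and let $\sigma$ be an automorphism of $A$ of order exactly $2$ such that $t\inv\cdot\sigma t\in Z(A)$ for all $t\in A$. Let $z$, $\lambda$, $\mu\in Z(A)$ be fixed by $\sigma$, with $z$ of order $2$. Let $V=\mathbb{Z}_2\times\mathbb{Z}_2$, and put $q(0)=0$ and $q(u)=1$ for $0\ne u\in V$. For $u=(m,n)$ and $v=(m',n')$, with entries in $\{0,1\}$, put
\[
    \beta(u,v)=mn'+nm',\qquad \gamma(u,v)=\lambda^{mm'}\mu^{nn'}z^{nm'}\,.
\]
Modulo $2$ we have $\beta(u,v)=q(u)+q(v)+q(u+v)$, and this is $1$ precisely when $u$, $v$ generate $V$. Let $O(A,\sigma,z,\lambda,\mu)$ be the set $A\times V$ with multiplication
\begin{equation}\label{mult}
    (s,u)(t,v)=\bigl((\sigma^{\beta(u,v)}s\cdot\sigma^{q(u)}t)\,\gamma(u,v),\ u+v\bigr)\,.
\end{equation}
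This formula imitates the multiplication of the octonions, viewed as a four-dimensional space over $\mathbb{C}$. When $A$ is a group, it is a special case of Chein's doubling construction \cite{Chein}.

\begin{theorem}\label{main}
Let $Q$, $Q'$ be Moufang loops.
\begin{enumerate}
\item[(i)] The proper half-isomorphisms of $Q$ onto $Q'$ are precisely the mappings $\psi\circ\tau_A$, where $A$ is an axis of $Q$ and $\psi:Q\to Q'$ is an isomorphism or an anti-isomorphism. Both $A$ and $\psi$ are determined by the half-isomorphism.
\item[(ii)] Each $O(A,\sigma,z,\lambda,\mu)$ is a Moufang loop with an axis, and every Moufang loop with an axis is isomorphic to one of these.
\item[(iii)] The loop $O(A,\sigma,z,\lambda,\mu)$ has exactly seven axes if $\{t\inv\cdot\sigma t\,|\,t\in A\}=\{1,z\}$, and exactly one axis otherwise.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $Q$ be a Moufang loop.
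\begin{enumerate}
\item[(i)] Every Moufang loop half-isomorphic to $Q$ is isomorphic to $Q$.
\item[(ii)] If the Klein four-group is not a homomorphic image of $Q/N(Q)$, then $Q$ has no proper half-isomorphism onto a Moufang loop.
\item[(iii)] In the group of half-automorphisms of $Q$, the automorphisms and anti-automorphisms form a subgroup of index $1$, $2$ or $8$.
\item[(iv)] There is a proper half-isomorphism between Moufang loops of finite order $n$ if and only if $8$ divides $n$ and $n\ge 16$.
\end{enumerate}
\end{corollary}

Surjectivity of squaring passes to homomorphic images and fails in the Klein four-group. Hence part (ii) of the corollary already contains Proposition \ref{ksv}, and with it the results of \cite{GG1,GGRS}. It also applies to every simple Moufang loop. Part (i) extends the theorem of \cite{BGPR} from code loops to all Moufang loops.

To obtain the full analog of Proposition \ref{scott}, one must also treat mappings that are not bijective. Our second theorem, which answers \cite[Problem 4.3]{KSV}, does this.

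\begin{theorem}\label{kernel}
Let $\varphi$ be a half-homomorphism of a Moufang loop $Q$ into an arbitrary loop $Q'$. Then $K=\{x\in Q\,|\,\varphi x=1\}$ is a normal subloop of $Q$. If $Q'$ is Moufang and $\varphi$ is proper, then $\varphi x=\psi\tau_A(xK)$ for an axis $A$ of $Q/K$ and an injective homomorphism or anti-homomorphism $\psi:Q/K\to Q'$.
\end{theorem}

Like \cite{GG1,KSV}, we start from Scott's idea of examining three elements on which a half-isomorphism behaves inconsistently. The step from three elements to the whole loop is made by a relation among seven conjugations, Lemma \ref{seven}.

\section{Proper Half-isomorphisms}\label{sec:proper}

The aim of this section is Theorem \ref{key}, which produces an axis from a proper half-isomorphism. Let $Q$ be a Moufang loop, $C=C(Q)$, $Z=Z(Q)$, and let $T_x=L_x\inv R_x$ be the conjugation $y\mapsto y^x$. We use diassociativity freely. It is well known \cite[Chapter VII]{Bruck} that $T_x$ is a pseudo-automorphism with companion $x^{-3}$, that is,
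\begin{equation}\label{pseudo}
    u^x\cdot v^xx^{-3}=(uv)^xx^{-3}\,.
\end{equation}
In particular, $x\in C$ implies $x^3\in Z$. By \eqref{M2} we have $e\cdot uv=eue\cdot e\inv v$ and $uv\cdot e=ue\inv\cdot eve$. Hence
\begin{equation}\label{central}
    e\cdot uv=u^e\cdot ev\quad\text{and}\quad uv\cdot e=ue\cdot v^e\qquad\text{whenever } e^2\in Z\,.
\end{equation}

\begin{lemma}\label{klein}
If $x^2$, $y^2$, $(xy)^2\in C$, then $[x,y]\in Z$ and $[x,y]^2=1$.
\end{lemma}
\begin{proof}
We have $[x,y]=x^{-2}y^{-2}(xy)^2\in C$. Therefore $[x,y]^2=[x^2,y]=1$, and so $[x,y]=[x,y]^3\in Z$.
\end{proof}

\begin{lemma}\label{seven}
Suppose that $g^2\in C$ for every $g$ in the list
\begin{equation}\label{list}
    x,\quad u,\quad v,\quad uv,\quad xu,\quad xv,\quad x\cdot uv\,.
\end{equation}
Then the seven mappings $T_g$ commute with each other, satisfy $T_g^2=1$, and have product $1$.
\end{lemma}
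\begin{proof}
Certainly $T_g^2=T_{g^2}=1$. By Lemma \ref{klein}, the commutators $[u,v]$, $[x,u]$, $[x,v]$ and $[x,uv]$ are central. If we replace $x$, $u$, $v$ by their cubes, each $g$ in the list is therefore replaced by an element of $g^3Z$. This leaves $T_g$ unchanged, and $g^6\in Z$. So we may assume that all seven squares lie in $Z$. Modulo $Z$, \eqref{central} now gives
\[
    u\cdot xv\equiv x\cdot uv\equiv uv\cdot x\equiv ux\cdot v\,.
\]
By Moufang's theorem, the images of $x$, $u$, $v$ generate a subgroup $E$ of $Q/Z$, and $E$ is an elementary abelian $2$-group.

The translations by elements of $Z$ form a central subgroup $\widehat Z$ of the group generated by all translations of $Q$. For $g\in E$, let $\ell_g$, $r_g$, $t_g$ be the left translation, right translation and conjugation by a representative of $g$, taken modulo $\widehat Z$. Then $\ell_g^2=r_g^2=1$ and $t_g=\ell_gr_g=r_g\ell_g$. For $g$, $h\in E$, \eqref{M2} gives $\ell_g\ell_h\ell_g=\ell_{ghg}=\ell_h$. So the $\ell_g$ commute with each other, and likewise the $r_g$. Two readings of \eqref{M1} are
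\[
    \ell_{gh}r_g=\ell_gr_g\ell_h,\qquad r_{gh}\ell_h=r_h\ell_hr_g\,.
\]
They show that the commutator $\omega(g,h)=r_g\ell_hr_g\ell_h$ satisfies
\[
    \omega(g,h)=\ell_g\ell_h\ell_{gh}=r_gr_hr_{gh}\,.
\]
Thus $\omega(g,h)$ has square $1$ and commutes with every $\ell_k$ and every $r_k$, $k\in E$. Writing $x$, $u$, $v$ also for their images in $E$, we have $\ell_{uv}=\ell_u\ell_v\omega(u,v)$, and hence
\[
    \omega(x,uv)=[r_x,\ell_u\ell_v]=\omega(x,u)\,\omega(x,v)\,.
\]
Moreover, $t_gt_h=\ell_g\ell_hr_gr_h\,\omega(g,h)=t_{gh}\,\omega(g,h)$, which is symmetric in $g$ and $h$. So the $t_g$ commute, and the product of the seven is
\[
    (t_xt_ut_{xu})(t_xt_vt_{xv})(t_xt_{uv}t_{xuv})=\omega(x,u)\,\omega(x,v)\,\omega(x,uv)=1\,.
\]
This proves the claims modulo $\widehat Z$. They hold exactly, because conjugations fix $1$ and nontrivial elements of $\widehat Z$ do not.
\end{proof}

Now let $\varphi:Q\to Q'$ be a half-isomorphism onto a Moufang loop. Then $x*y=\varphi\inv(\varphi x\cdot\varphi y)$ is a second Moufang operation on $Q$. Call a pair $(x,y)$ \emph{positive} if $x*y=xy$, and \emph{negative} if $x*y=yx$. We add the word \emph{strictly} if also $xy\ne yx$.

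By \cite[Lemma 2.2]{KSV}, the operation $*$ agrees on $\sbl{x,y}$ with the original multiplication if $(x,y)$ is positive, and with its opposite if $(x,y)$ is negative. Hence $x*y*x=xyx$, and each of the four properties of a pair depends only on the subgroup that the pair generates. Replacing $*$ by its opposite interchanges ``positive'' and ``negative''; we call this \emph{dualizing}. An element is \emph{mixed} if it belongs both to a strictly positive pair and to a strictly negative pair.

The next lemma refines the calculations of \cite[Theorems 2.6 and 2.7]{KSV}. Part (iii) and its proof are taken from there.

\begin{lemma}\label{triple}
Suppose that $(a,c)$ is strictly negative and that $(a,b)$, $(b,c)$ are positive.
\begin{enumerate}
\item[(i)] $ac\cdot ab=ab\cdot ca$, and the pairs $(ab,ac)$, $(ba,ca)$ are strictly negative.
\item[(ii)] $b^a=b^c=b^{a\inv}$.
\item[(iii)] If $ab\ne ba$, then $a^2c=ca^2$.
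\end{enumerate}
\end{lemma}
\begin{proof}
Using \eqref{M1} for both operations, we get
\[
    (ab)*(ac)=(a*b)*(c*a)=a(bc)a=ab\cdot ca\ne ab\cdot ac\,.
\]
So $(ab,ac)$ is strictly negative and $ac\cdot ab=ab\cdot ca$. Applying this to $a\inv$, $b\inv$, $c\inv$ and taking inverses shows that $(ba,ca)$ is strictly negative. This proves (i).

Next, $a(bc)a=ac\cdot ab=ac\cdot(aba\inv)a=a(c\cdot aba\inv)a$. Thus $bc=c\cdot aba\inv$, that is, $b^c=b^{a\inv}$. Since $a$ may be replaced by $a\inv$, (ii) follows.

Finally, $(ba)*(cb)=b(ca)b\ne ba\cdot cb$. With $a_1=bab\inv$, we conclude that $b(ca)b=cb\cdot ba=b(c^ba_1)b$, so $c^ba_1=ca$. If $a^2c\ne ca^2$, the same argument applies to $a^2$ and gives $c^ba_1^2=ca^2$. Then $ca\cdot a_1=ca\cdot a$, whence $ab=ba$.
\end{proof}

\begin{lemma}\label{mixed}
If $x$ is mixed, then $x^2\in C$.
\end{lemma}
\begin{proof}
It suffices to show that $x^2$ commutes with $y$ and $w$ whenever $(x,y)$ is strictly positive and $(x,w)$ is strictly negative. Dualizing and interchanging $y$, $w$ if necessary, we may assume that $(y,w)$ is positive. Now apply Lemma \ref{triple}(ii) and (iii) to $(x,y,w)$.
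\end{proof}

\begin{lemma}\label{apex}
Suppose that $\varphi$ is proper. After dualizing if necessary, there are $a$, $b$, $c\in Q$ such that $(a,c)$ is strictly negative, $ab\ne ba$, and $(b,d)$ is positive for every $d\in Q$.
\end{lemma}
\begin{proof}
The elements that form only positive pairs constitute a proper subloop, and so do those that form only negative pairs \cite[Lemma 2.4]{KSV}. Two proper subloops cannot cover $Q$ \cite[Lemma 2.5]{KSV}, so there is a mixed element $a$. As in the preceding proof, we may assume that $(a,b)$ is strictly positive, $(a,c)$ is strictly negative and $(b,c)$ is positive. We claim that we can arrange the following:
\begin{equation}\label{special}
    (a,c)\text{ is strictly negative, and }(b,a),\ (b,c),\ (b,ac)\text{ are strictly positive.}
\end{equation}
If $(b,ac)$ is positive, then Lemma \ref{triple}(ii) gives $b^c=b^{ac}=b^a\ne b$, and \eqref{special} holds. Otherwise $ac$ forms strictly negative pairs with $a$, with $b$ and, by Lemma \ref{triple}(i), with $ab$. After dualizing, \eqref{special} then holds for the triple $(a,ac,b)$.

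So assume \eqref{special}, and suppose that some $(b,d)$ is strictly negative. Consider the seven elements
\[
    b,\quad a,\quad c,\quad ac,\quad ba,\quad bc,\quad b\cdot ac\,.
\]
Each of the last six forms a strictly positive pair with $b$. Lemma \ref{triple}(i), applied to $(a,b,(ac)\inv)$, $(c,b,a)$ and $(ac,b,a\inv)$, shows that $(ba,c\inv)$, $(bc,ac)$ and $(b\cdot ac,c)$ are strictly negative. Hence all seven elements are mixed, and their squares lie in $C$. By Lemma \ref{klein}, $\zeta=[b,a]$ is a central involution. By Lemma \ref{triple}(ii) and the equality $b^{bh}=b^h$, we have $[b,g]=\zeta$ for each $g$ among the last six.

Fix such a $g$. If $(d,g)$ is negative, the dual of Lemma \ref{triple}(ii) for $(b,d,g)$ gives $d^g=d^b$. Otherwise Lemma \ref{triple}(ii) for $(b,g,d)$ gives $g^d=g^b=g\zeta$, so $d^g=d\zeta$. Thus each of the seven conjugations agrees at $d$ with $T_b$ or with $L_\zeta$. All these mappings commute by Lemma \ref{seven}, and the same lemma yields
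\[
    d=T_b^{\,m}L_\zeta^{\,7-m}(d)
\]
for some $m$. The right side is $d^b$ if $m$ is odd and $d\zeta$ if $m$ is even. Neither equals $d$, a contradiction.
\end{proof}

\begin{theorem}\label{key}
Suppose that $\varphi$ is proper. Then the elements that are not mixed form an axis $A$ of $Q$. After dualizing if necessary, the strictly negative pairs are precisely the pairs that are independent modulo $A$.
\end{theorem}
\begin{proof}
Take $a$, $b$, $c$ from Lemma \ref{apex}. Let $X$ be the set of all $x$ that belong to a strictly negative pair and satisfy $b^x=b^a$. Then $a\in X$, and every element of $X$ is mixed. We record two properties of $X$.
\begin{enumerate}
\item[(a)] If $x\in X$ and $(x,y)$ is strictly negative, then $y\in X$.
\item[(b)] No list of the form \eqref{list} lies entirely in $X$.
\end{enumerate}
Property (a) is Lemma \ref{triple}(ii) for $(x,b,y)$. If (b) failed, each of the seven conjugations would interchange $b$ and $b^a\ne b$. So would their product, contrary to Lemma \ref{seven}.

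For $x\in X$, define $\chi_x:Q\to\mathbb{Z}_2$ by letting $\chi_x(y)=1$ if and only if $(x,y)$ is strictly negative. We will show that $\chi_x$ is a homomorphism. First,
\begin{equation}\label{star}
    \chi_x(u)=1\ \text{ and }\ t\notin X\quad\text{imply}\quad\chi_x(ut)=1\,.
\end{equation}
Indeed, $(u,u\inv x)$ is a strictly negative pair of elements of $X$, and by (a) both form positive pairs with $t$. So Lemma \ref{triple}(i) applies to $(u,t,u\inv x)$. Next we claim that
\begin{equation}\label{shift}
    \chi_x(u)=1\quad\text{implies}\quad\chi_x(uv)=1+\chi_x(v)\ \text{ for all }v\in Q\,.
\end{equation}
Here $x$, $u$, $xu\in X$, so by (b) one of $v$, $xv$, $uv$, $x\cdot uv$ lies outside $X$. The substitution of $(u\inv,uv)$ for $(u,v)$ does not affect the claim, so we may assume that $t\notin X$, where $t=v$ or $t=xv$. In both cases $\chi_x(v)=\chi_x(t)=0$. If $t=v$, then $\chi_x(uv)=1$ by \eqref{star}. If $t=xv$, then \eqref{M2} and \eqref{star} give
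\[
    \chi_x(uv)=\chi_x(x\inv\cdot uv)=\chi_x(x\inv ux\inv\cdot t)=1\,.
\]
This proves \eqref{shift}. Since $\chi_x$ takes equal values on mutually inverse elements, we can apply \eqref{shift} to the products $u\cdot v$, $v\inv\cdot u\inv$ and $uv\cdot v\inv$. We find that $\chi_x(u)+\chi_x(v)+\chi_x(uv)=0$ whenever one of the three terms is nonzero. Hence $\chi_x$ is a homomorphism.

The homomorphism $(\chi_a,\chi_c):Q\to\mathbb{Z}_2\times\mathbb{Z}_2$ sends $a$ to $(0,1)$ and $c$ to $(1,0)$. Let $A$ be its kernel. By (a), $Q\setminus A\subseteq X$. If $t\in A$, then $t$ is the only entry in $A$ of the list \eqref{list} for $(x,u,v)=(a,c,t)$, so $t\notin X$ by (b). Therefore $X=Q\setminus A$.

For $x\in X$, the homomorphism $\chi_x$ is nonzero, and it vanishes at $x$ and, by (a), on $A$. Hence $\chi_x(y)=1$ if and only if $x$, $y$ are independent. If $s$, $t\in A$ formed a strictly negative pair, Lemma \ref{triple}(i) for $(s,a,t)$ would give $\chi_{sa}(st)=1$, although $st\in A$. So the strictly negative pairs are exactly the independent ones. It follows that $A$ consists of the elements that are not mixed, and that $b\in A\setminus C$.

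It remains to compute the commutator of independent elements $x$, $y$. By Lemmas \ref{mixed} and \ref{klein}, $[x,y]=[y,x]$ is a central involution. For $t\in A$, Lemma \ref{triple}(i) applied to $(x,t,x\inv y)$ gives
\[
    y\cdot xt=xt\cdot y^x=(xt\cdot y)[y,x]\,,
\]
so $[y,xt]=[y,x]$. Thus $[x,y]$ depends only on the unordered pair $\{xA,yA\}$. Since $[a,c]=[a,ac]=[c,ac]$, it is constant, and $A$ is an axis.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $A$ be an axis. An odd number of the elements $x$, $y$, $xy$ lie outside $A$ exactly when $x$, $y$ are independent. Hence
\begin{equation}\label{tau}
    \tau_A(\tau_Ax\cdot\tau_Ay)=
    \begin{cases} xy\cdot z=yx&\text{if $x$, $y$ are independent,}\\ xy&\text{otherwise.}\end{cases}
\end{equation}
So $\tau_A$ is a half-automorphism. It is not an automorphism because $z\ne1$, and it is not an anti-automorphism because $A\not\subseteq C(Q)$. Every $\psi\circ\tau_A$ as in the statement is therefore a proper half-isomorphism. By \eqref{tau}, no element of $A$ is mixed for it. By Theorem \ref{key}, the elements that are not mixed form a normal subloop of index $4$, which must then be $A$. This gives uniqueness.

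Conversely, let $\varphi$ be proper, and take $A$ and $*$ as in Theorem \ref{key}. By \eqref{tau}, $\tau_A$ is an isomorphism of $(Q,\cdot)$ onto $(Q,*)$. The mapping $\varphi:(Q,*)\to Q'$ is an isomorphism, or an anti-isomorphism if we have dualized. So we can take $\psi=\varphi\circ\tau_A$.
\end{proof}

The next two lemmas prove part (ii).

\begin{lemma}\label{structure}
Let $A$ be an axis of a Moufang loop $Q$. Then $A$ is commutative, all elements outside $A$ induce the same mapping $\sigma$ on $A$ by conjugation, and $Q\cong O(A,\sigma,z,\lambda,\mu)$ for suitable $\lambda$, $\mu$.
\end{lemma}
\begin{proof}
We apply Section \ref{sec:proper} to $\varphi=\tau_A$. For $t\in A$ and independent $x$, $y$, Lemma \ref{triple}(ii) gives $t^x=t^y=t^{x\inv}$. Hence $\sigma t=\bar t=t^x$ does not depend on $x\notin A$, and $\sigma^2=1$. We have just seen that the elements outside $A$ are mixed, so their squares lie in $C(Q)$ and their sixth powers in $Z(Q)$. Taking cubes of two independent elements, we obtain independent $i$, $j$ for which $\lambda=i^2$ and $\mu=j^2$ are central. Then $z$, $\lambda$, $\mu$ lie in $Z(A)$ and are fixed by $\sigma$. The elements $e_{(m,n)}=i^mj^n$, where $m$, $n\in\{0,1\}$, represent the cosets of $A$, have central squares, and satisfy $e_ue_v=\gamma(u,v)e_{u+v}$.

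Let $s$, $t\in A$, and let $e$, $f$ be independent elements with central squares. Note that $(ef)^2$ is central, too. By \eqref{central},
\begin{equation}\label{r1}
    s\cdot te=te\cdot\bar s=ts\cdot e\,.
\end{equation}
Put $y=tf$. By \eqref{central}, $se\cdot y^e=sy\cdot e$. Here $y^e=yz$ and $sy\cdot e=(e\cdot sy)z$. Canceling $z$, and using \eqref{central} twice and then \eqref{r1}, we obtain
\begin{equation}\label{r2}
    se\cdot tf=e\cdot sy=\bar s\cdot ey=\bar s(\bar t\cdot ef)=\bar t\bar s\cdot ef\,.
\end{equation}
By symmetry, $tf\cdot se=\bar s\bar t\cdot fe$. As $[se,tf]=[e,f]=z$, it follows that $\bar t\bar s=\bar s\bar t$. So $A$ is commutative. Next,
\[
    \overline{st}\cdot e=e\cdot st=\bar s\cdot et=\bar s\cdot\bar te=\bar s\bar t\cdot e\,,
\]
so $\sigma$ is an automorphism of $A$. It is nontrivial, for otherwise $A\subseteq C(Q)$. Finally, \eqref{central} and \eqref{M1} give
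\begin{equation}\label{r3}
    se\cdot t=s\bar t\cdot e,\qquad se\cdot te=e\bar s\cdot te=e(\bar st)e=s\bar t\cdot e^2\,.
\end{equation}
By \eqref{r1}--\eqref{r3}, the bijection $(t,u)\mapsto te_u$ carries \eqref{mult} to the multiplication of $Q$.

We still have to show that $r\inv\bar r\in Z(A)$ for $r\in A$. Substituting $x=ri$, $y=\bar s$, $w=\bar t$ in \eqref{M1} and canceling $\lambda$ gives $rs\cdot t\bar r=r(st\cdot\bar r)$. Define $\nu:A\to A$ by $\nu(t)r=t\bar r$. By \eqref{M1}, the last equation says that $s\cdot\nu(t)=\nu(st)$. With $t=1$ we get $\nu(s)=sn$, where $n=r\inv\bar r$. Thus $s\cdot tn=st\cdot n$ for all $s$, $t\in A$, and $n\in N(A)=Z(A)$.
\end{proof}

\begin{lemma}\label{converse}
Each $O(A,\sigma,z,\lambda,\mu)$ is a Moufang loop with axis $A\times\{0\}$.
\end{lemma}
\begin{proof}
It is clear that \eqref{mult} defines a loop with neutral element $(1,0)$. We evaluate both sides of \eqref{M1} at the elements $(r,u)$, $(s,v)$, $(t,w)$. The second coordinates agree. The values of $\gamma$ are central and fixed by $\sigma$, so they can be collected. They contribute equally to the two sides, since $\gamma(u,v)\gamma(u+v,w)=\gamma(v,w)\gamma(u,v+w)$ identically. What remains of the first coordinates is
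\[
    (\sigma^{a_1}r\cdot\sigma^{a_2}s)(\sigma^{a_3}t\cdot\sigma^{a_4}r)\qquad\text{and}\qquad
    \sigma^{b_1}r\cdot\bigl((\sigma^{b_2}s\cdot\sigma^{b_3}t)\cdot\sigma^{b_4}r\bigr)\,,
\]
where, modulo $2$,
\begin{align*}
    a_1&=\beta(u+v,w), & b_1&=\beta(u,v+w),\\
    a_2&=q(u)+\beta(u+v,w+u), & b_2&=\beta(v,w)+\beta(v+w,u)+q(u),\\
    a_3&=\beta(w,u)+q(u+v), & b_3&=q(v)+\beta(v+w,u)+q(u),\\
    a_4&=q(w)+q(u+v), & b_4&=q(v+w)+q(u).
\end{align*}
We see that $a_2=b_2$, $a_3=b_3$ and $a_1+a_4=b_1+b_4=q(u+v+w)$. If $u+v+w\ne0$, then $\{a_1,a_4\}=\{b_1,b_4\}=\{0,1\}$. Otherwise these four exponents vanish. Now write $\sigma p=p\cdot\delta p$ with $\delta p\in Z(A)$, for $p=r$, $s$, $t$. The two expressions become $rs\cdot tr$ and $r(st\cdot r)$, multiplied by one and the same central element. They are equal because $A$ is Moufang.

The subloop $A\times\{0\}$ is the kernel of the projection onto $V$, and $(z,0)$ is a central involution. If $u$, $v$ generate $V$, then $\gamma(u,v)=\gamma(v,u)z$, so $(s,u)$ and $(t,v)$ have commutator $(z,0)$. If $\sigma t\ne t$ and $u\ne0$, then $(t,0)$ does not commute with $(1,u)$.
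\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $Q=O(A,\sigma,z,\lambda,\mu)$, and identify $A$ with $A\times\{0\}$. The mapping $\delta:t\mapsto t\inv\cdot\sigma t$ is a homomorphism $A\to Z(A)$, with kernel $F\ne A$. For $t\in A$ and $y\notin A$ we have $[t,y]=\delta t$.

Suppose that $B\ne A$ is another axis, and choose $x\in B\setminus A$. Since $B$ is commutative by Lemma \ref{structure}, we have $AB=A\cup xA$ and $A\cap B\le F$. Then $A\cap B$ has index $2$ in $B$, hence index $8$ in $Q$ and index $2$ in $A$. So $A\cap B=F$. Choose $s\in A\setminus F$ and $y\notin AB$. The pairs $(s,y)$ and $(sx,y)$ are both independent modulo $B$, and the second is also independent modulo $A$. Therefore $\delta s=[s,y]=[sx,y]=z$, and $\delta(A)=\{1,z\}$.

Conversely, let $\delta(A)=\{1,z\}$. Then $\delta\sigma=\delta$, so $(t,u)\mapsto(\delta t,u)$ is a homomorphism with kernel $F$ onto an elementary abelian group of order $8$. Let $xF$, $yF$ be distinct nontrivial cosets. Either $x$, $y$ are independent modulo $A$, or exactly one of $x$, $y$, $x\inv y$ lies in $A$, and that one is not in $F$. In each case $[x,y]=z$. Hence all seven subloops containing $F$ with index $2$ are axes. By the previous paragraph there are no others.
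\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (i) follows from Theorem \ref{main}(i), since inversion is an anti-automorphism of every Moufang loop.

For (ii), we show that any axis $A$ contains $N(Q)$. Suppose that $x\in N(Q)\setminus A$. Choose $y$ independent of $x$, and $t\in A$ with $\sigma t\ne t$. Then $\sbl{x,y,t}$ is a group, so $\sigma t=t^{xy}=(t^x)^y=t$, a contradiction.

By Theorem \ref{main}(i), the half-automorphisms of $Q$ are closed under inverses and so form a group, and the index in (iii) exceeds the number of axes by one.

In a finite $O(A,\sigma,z,\lambda,\mu)$, the order of $A$ is even because of $z$, and greater than $2$ because $\sigma\ne1$. Conversely, for any $m\ge2$ we can take $A$ cyclic of order $2m$, $\sigma$ the inversion, $z$ the involution of $A$, and $\lambda=\mu=1$. This proves (iv).
\end{proof}

\section{Kernels of Half-homomorphisms}

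We turn to Theorem \ref{kernel}. Let $\varphi$ be a half-homomorphism of a Moufang loop $Q$ into a loop $Q'$. Its kernel $K$ is a subloop \cite[Lemma 4.2]{KSV}. Write $x\sim y$ if $\varphi x=\varphi y$, and call the equivalence classes of $\sim$ simply \emph{classes}. Each of $xk\sim x$ and $kx\sim x$ is equivalent to $k\in K$, so the class of $x$ is $xK=Kx$. The product of two classes meets at most two classes. We have to show that it meets only one.

Let $G$ be the group of permutations of $Q$ that map every class onto a class, and let $D=\{x\in Q\,|\,L_x\in G\}$. For a group $H$, let $H'$ be its derived subgroup and $H^3$ the subgroup generated by its cubes. We recall Burnside's result that a $2$-generated group of exponent $3$ is nilpotent of class at most $2$ \cite[\S18.2]{Hall}.

\begin{lemma}\label{classes}
Let $x$, $y\in Q$.
\begin{enumerate}
\item[(i)] $T_x\in G$, and $D$ is a subloop containing $K$ and all cubes.
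\item[(ii)] If $m\in D$, then $y\cdot Km$ is a class.
\item[(iii)] If $[x,y]\in D$ and $w\sim x$, then $\sbl{w,y}'\le D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\eta=L_x\inv R_x^{-2}$. By \eqref{pseudo}, $\eta(Kv)=K^x\cdot\eta v=K\cdot\eta v$ for all $v$. So $L_xR_x^2\in G$, and by symmetry $L_x^2R_x\in G$. As $L_x$ and $R_x$ commute, we get $T_x$, $L_x^3\in G$. In particular, $x\in D$ implies $R_x\in G$. Now $L_{x\inv}=L_x\inv$ and $L_{xy}=L_xR_xL_yR_x\inv$ show that $D$ is a subloop, and clearly $K\subseteq D$.

For (ii), write $y=mv$. Then $y\cdot Km=m(vK)m$, which is a class.

For (iii), put $m=[x,y]$. Since $T_y$, $R_m\in G$, we have $w^y\sim x^y=xm\sim wm$. By (ii), $w^y\in w\cdot Km$, so $[w,y]\in Km\subseteq D$. With $H=\sbl{w,y}$, Burnside's result gives $H'\le\sbl{[w,y]}H^3\le D$.
\end{proof}

\begin{lemma}\label{period}
If $x$, $y\in Q$ and $k\in K$, then $kx\cdot y\sim k\inv x\cdot y$.
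\end{lemma}
\begin{proof}
Put $w_n=k^nx\cdot y$ and $v=k\inv x$. By \eqref{M1} and \eqref{M2},
\[
    w_0w_{-1}\inv w_0=(xy\cdot y\inv)(v\inv\cdot xy)=xv\inv x\cdot y=w_1\,.
\]
So $w_0=gw_{-1}$ and $w_1=gw_0$, where $g=w_0w_{-1}\inv$. Two of the elements $w_{-1}$, $w_0$, $w_1$ lie in the same class. If $w_0$ is one of the two, then $g\in K$. In every case $w_1\sim w_{-1}$.
\end{proof}

\begin{lemma}\label{step}
Let $w$, $y\in Q$. Suppose that $y\cdot Kc$ is a class whenever $x\sim w$ and $c\in\sbl{x,y}'$. Then $wk\cdot y\sim wy$ and $y\cdot wk\sim yw$ for all $k\in K$.
\end{lemma}
\begin{proof}
Put $x=k\inv w$, $\theta=L_{xy}\inv L_xL_y$ and $\rho=R_{xy}\inv R_xR_y$. Three applications of \eqref{M1} show that $\theta u\cdot\rho v$ depends only on $uv$. Since $\theta1=1$, it follows that $\rho v=\theta v\cdot c$, where $c=\rho1=yx(xy)\inv\in\sbl{x,y}'$. From $ky=yk^y$ and $\theta y=y$ we therefore get
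\[
    \theta k\cdot yc=y\cdot\theta(k^y)c\,.
\]
By hypothesis $K\cdot yc=y\cdot Kc$. Hence $\theta k\in K$ if and only if $\theta(k^y)\in K$. In other words, $x\cdot yk\sim xy$ if and only if $x\cdot ky\sim xy$. These three products lie in at most two classes, so $x\cdot yk\sim x\cdot ky$. With Lemma \ref{period}, we obtain
\begin{align*}
    wy=kx\cdot y\sim k\inv x\cdot y&\sim k(k\inv x\cdot y)k=x\cdot yk\\
    &\sim x\cdot ky\sim k(x\cdot ky)=kxk\cdot y=wk\cdot y\,.
\end{align*}
The second assertion follows by applying $T_y\inv\in G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}]
Suppose first that $[w,y]\in D$. By Lemma \ref{classes}(ii) and (iii), Lemma \ref{step} applies to $(w,y)$ and also to $(yw,y\inv)$. Thus $y\cdot Kw\subseteq K\cdot yw$ and $y\inv(K\cdot yw)\subseteq Kw$. So $y\cdot Kw$ is a class.

Now let $H=\sbl{x,y}$ be arbitrary and $c\in H'$. Then $[c,y]\in H^3\le D$, so $y\cdot Kc$ is a class by the previous paragraph. Hence Lemma \ref{step} applies to all pairs, and every translation maps classes into classes. Inverses of translations are translations, so all translations lie in $G$. Every inner mapping therefore preserves the class $K$ of $1$, which means that $K$ is normal.

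Finally, let $Q'$ be Moufang. Then $\varphi$ preserves inverses and maps $\sbl{x,y}$ into the group $\sbl{\varphi x,\varphi y}$. By Proposition \ref{scott}, $\varphi x\cdot\varphi y\in\{\varphi(xy),\varphi(yx)\}$. So $\varphi(Q)$ is a subloop of $Q'$, and $xK\mapsto\varphi x$ is a half-isomorphism of $Q/K$ onto it. This half-isomorphism is proper if $\varphi$ is, and Theorem \ref{main}(i) completes the proof.
\end{proof}

\section{Remarks and open problems}

We first compare Theorem \ref{main} with the examples in the literature.

\begin{example}
Let $A$ be cyclic of order $2m\ge4$, with involution $z$, and let $\sigma$ be the inversion. Then $O(A,\sigma,z,z,1)$ is the Chein loop of the dicyclic group of order $4m$. By Theorem \ref{main}(iii), the index in Corollary \ref{cor}(iii) is $8$ for $m=2$ and $2$ for $m>2$. This agrees with the computations for $m=2$, $3$ in \cite{Anjos}. For $m=2$, the loop $O(A,\sigma,z,z,z)$ is the octonion loop of order $16$. It has $1344$ automorphisms and hence $8\cdot2\cdot1344=21504$ half-automorphisms, the number given in \cite{BGPR}.
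\end{example}

An axis need not be associative. Indeed, if $A$ is an axis of $Q$ and $M$ is any commutative Moufang loop, then $A\times M$ is an axis of $Q\times M$.

In Theorem \ref{main}(i) and Corollary \ref{cor}(i), it is not enough to assume that the target is diassociative.

\begin{example}
In the octonion loop of order $16$, reverse the multiplication on exactly one of the seven quaternion subgroups. The result is a diassociative loop, and the identity mapping is a proper half-isomorphism onto it. The new loop is not Moufang, since by Theorem \ref{main} a proper half-isomorphism onto a Moufang loop reverses three or four of these subgroups.
\end{example}

In connection with the hypothesis of Proposition \ref{ksv}, \cite[Problem 4.1]{KSV} asks whether squaring in $Q/N(Q)$ can be surjective without being injective. It can. In the loop of real octonions of norm $1$, every element is a square, the nucleus is $\{\pm1\}$, and the purely imaginary elements have order $2$ modulo the nucleus.

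One motivation for \cite{KSV} was the question whether a Moufang loop can be recovered from its loop determinant. Our results do not settle this. Isotopic loops have the same determinant up to sign and a renaming of the variables, so we state the question as follows.

\begin{problem}
Is a finite Moufang loop determined up to isotopy by its loop determinant?
\end{problem}

\end{document}
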